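\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\seg}{\mathbf{Seg}}
\newcommand{\ps}{\mathbf{PSh}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\title{Descent and gaunt colimits of $(\infty,n)$-categories}
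\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Ayala and Francis that flagged $(\infty,n)$-categories are the stacks on $(\infty,n)$-categories with descent for colimits that generate no invertible morphisms. Coproducts and pushouts of this kind already suffice, because they generate all $(\infty,n)$-categories from the globes. We also show that, up to retracts, $\Theta_n$ is the smallest dense subcategory of $(\infty,n)$-categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Higher categories are often constructed by gluing simpler ones, and gluing can create equivalences that none of the pieces contain. For instance, an arrow stays non-invertible when a left inverse or a right inverse is freely adjoined to it, but it becomes invertible when the two results are glued together. In Rezk's model for $(\infty,1)$-categories \cite{Rez01}, this appears as a failure of completeness. A colimit of complete Segal spaces, formed among Segal spaces, need not be complete, and completing it changes the space of objects in a way that is hard to control.

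For general $n$, the $\infty$-category $\cat_n$ of $(\infty,n)$-categories consists of the complete objects in the $\infty$-category $\seg_n$ of Segal $\Theta_n$-spaces \cite{Rez10}. Incomplete Segal objects arise naturally, for example from bordisms. Ayala and Francis \cite{AF18} identify them with \emph{flagged $(\infty,n)$-categories}, which are sequences $X^0\to\cdots\to X^n$ of suitably surjective functors with $X^k$ an $(\infty,k)$-category. They also conjecture a description by functors of points: flagged $(\infty,n)$-categories should be the stacks on $\cat_n$ that satisfy descent for the \emph{gaunt} colimit diagrams, those that generate no invertible morphisms in any dimension. In precise terms, a colimit is gaunt if it is preserved by each of the core functors $\iota_k\colon\cat_n\to\cat_k$, which discard the non-invertible morphisms above dimension $k$. We prove the conjecture in a stronger form.

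\begin{thm}\label{t1}
The functor $Y\mapsto\Map(-,Y)$ embeds $\seg_n$ fully faithfully into presheaves of spaces on $\cat_n$. The following are equivalent for a presheaf $F$:
\begin{enumerate}
\item $F$ is in the image of this embedding,
\item $F$ takes gaunt colimits to limits, and
\item $F$ takes coproducts to products and gaunt pushouts to pullbacks.
\end{enumerate}
\end{thm}

The conjecture is the equivalence of (1) and (2). The class of diagrams in (2) cannot be enlarged, since a colimit is gaunt exactly when it is also a colimit in $\seg_n$. We prove Theorem \ref{t1} as Theorem \ref{descent}, with coefficients in any $\infty$-category with small limits.

That (3) suffices is not formal. Every colimit can be assembled from coproducts and pushouts, but the intermediate pushouts need not be gaunt even when the final colimit is. As soon as a category contains retractions, attaching a cell to it can enlarge its core; see Example \ref{nongaunt}. Our second theorem says that this can always be avoided.

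\begin{thm}\label{t2}
Every $(\infty,n)$-category can be built from the globes $C_0,\ldots,C_n$ by coproducts and gaunt pushouts.
\end{thm}

Thus every $(\infty,n)$-category can be built among Segal objects without completing at any stage. We first prove this for a class of \emph{graded} objects, in which identities have no non-trivial factorizations. We then exhibit an arbitrary $(\infty,n)$-category as a single explicit gaunt pushout of graded ones in Theorem \ref{square}.

The closest earlier results concern the computation of colimits in $\seg_n$. The pasting theorems of Campion \cite{Cam23} and Chanavat \cite{Cha26} show that certain pushouts of strict $n$-categories remain pushouts there. Akasaka \cite{Aka26} shows that colimits of flagged $(\infty,n)$-categories are computed at each stage of the flag, which together with \cite{AF18} gives another proof of our Proposition \ref{gaunt}. To our knowledge, Theorem \ref{t2} and the sufficiency of (3) are new already for $n=1$.

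Theorem \ref{t1} describes $\seg_n$ without mentioning $\Theta_n$. Our last result shows that $\Theta_n$ is itself forced by $\cat_n$.

\begin{thm}\label{t3}
The following are equivalent for a small full subcategory $\mathcal A\subseteq\cat_n$:
\begin{enumerate}
\item $\mathcal A$ is dense,
\item every $(\infty,n)$-category is the colimit of some diagram in $\mathcal A$, and
\item every object of $\Theta_n$ is a retract of an object of $\mathcal A$.
\end{enumerate}
\end{thm}

That (3) implies (1) is well known; it is how Campion proves that the lax cubes are dense \cite{Cam22}. The new content is that (3) is necessary. We prove this in Section \ref{sdense}, where we also determine the canonical topology of $\cat_n$.

\subsection{Overview}
Section \ref{sbg} collects the background we need. In Section \ref{sgaunt} we identify gaunt colimits with colimits of Segal objects, one dimension at a time, using the fact that completion is a Dwyer--Kan equivalence. Section \ref{sgraded} treats graded objects. In Section \ref{sres} we resolve an arbitrary $(\infty,n)$-category by graded objects and prove Theorem \ref{t2}, from which we deduce Theorem \ref{t1} in Section \ref{sdescent}. Section \ref{sdense} contains the proof of Theorem \ref{t3} and ends with the extension of all three theorems to $n=\omega$.

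\section{Preliminaries}\label{sbg}

We use the language of $\infty$-categories as in \cite{Lur09}. In particular, a monomorphism of spaces is an inclusion of components. Diagrams are small unless stated otherwise. We write $\ps(\Theta_n)$ for the $\infty$-category of presheaves of spaces on the category $\Theta_n$, whose description we recall from \cite{Ber02,Ber07}.

\begin{df}
For strict $(n-1)$-categories $A_1,\ldots,A_m$, let $[m](A_1,\ldots,A_m)$ be the strict $n$-category with objects $0,\ldots,m$ in which $\Hom(i,j)$ is $A_{i+1}\times\cdots\times A_j$ for $i\leq j$ and is empty otherwise. The category $\Theta_0$ consists of a one-point set, and $\Theta_n$ is the full subcategory of strict $n$-categories on the objects $[m](\theta_1,\ldots,\theta_m)$ with $\theta_i\in\Theta_{n-1}$.
\end{df}

A functor $f\colon[p](\sigma_1,\ldots,\sigma_p)\to[m](A_1,\ldots,A_m)$ consists of
\begin{equation}\label{maps}
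\text{a monotone map }\varphi\colon[p]\to[m]\quad\text{and maps }f_i\colon\sigma_l\to A_i\text{ for }\varphi(0)<i\leq\varphi(p),
\end{equation}
where $l$ is determined by $\varphi(l-1)<i\leq\varphi(l)$. We identify a strict $n$-category with the presheaf of sets that it represents on $\Theta_n$. Formula \eqref{maps} then defines a presheaf $[m](A_1,\ldots,A_m)$ for arbitrary $A_i\in\ps(\Theta_{n-1})$; this is the intertwining functor of \cite[4.4]{Rez10}. We abbreviate $[1](A)$ to $\Sigma A$.

The \emph{globes} are $C_0=[0]$ and $C_k=\Sigma C_{k-1}$. For a presheaf $X$, we call $X_k=X(C_k)$ the space of \emph{$k$-cells}. Each $\theta=[m](\theta_1,\ldots,\theta_m)$ is free on a globular set, whose cells we call the \emph{generators} of $\theta$. They form the set
\[
G(\theta)=\{0,\ldots,m\}\amalg G(\theta_1)\amalg\cdots\amalg G(\theta_m),
\]
which is a single point when $n=0$. Every cell of $\theta$ is an iterated composite of generators and their iterated identities. The \emph{spine} of $\theta$ is the subpresheaf
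\[
\Sp(\theta)=\Sigma\Sp(\theta_1)\vee\cdots\vee\Sigma\Sp(\theta_m)\subseteq\theta,
\]
where consecutive terms share an endpoint, and where $\Sp(\theta)=\theta$ if $m=0$ or $n=0$. It is the colimit in $\ps(\Theta_n)$ of the zigzag
\begin{equation}\label{globsum}
C_{i_0}\leftarrow C_{j_1}\to C_{i_1}\leftarrow\cdots\leftarrow C_{j_r}\to C_{i_r}
\end{equation}
that presents $\theta$ as a globular sum.

\begin{df}
A presheaf is \emph{Segal} if it is local with respect to the inclusions $\Sp(\theta)\to\theta$. The Segal objects form a reflective subcategory $\seg_n$, and the maps inverted by the reflection are the \emph{Segal equivalences}.

In a Segal object $X$, a point of $X_k\times_{X_j}X_k$ with $j<k$ has a \emph{composite} in $X_k$. A $k$-cell is an \emph{identity} if its component is in the image of $X_{k-1}\to X_k$. A $k$-cell $f$ is \emph{invertible} if some composites $gf$ and $fh$ along $(k-1)$-cells are identities. We call $X$ \emph{complete} if, for $1\leq k\leq n$, the map $X_{k-1}\to X_k$ is an equivalence onto the space of invertible $k$-cells. The complete Segal objects form the $\infty$-category $\cat_n$.
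\end{df}

These are standard reformulations of the conditions in \cite{Rez10}. Segal objects are closed under limits, coproducts and filtered colimits of presheaves, and complete ones are closed under limits and coproducts. A map of Segal objects is an equivalence, or a monomorphism, as soon as it is one on $k$-cells for every $k$. A strict $n$-category is Segal, and it is complete if and only if its invertible cells are identities. In particular, $\Theta_n\subseteq\cat_n$.

\begin{prop}[{\cite[4.6, 5.3, 8.1, 8.5]{Rez10}}]\label{rezk}
\leavevmode
\begin{enumerate}
\item The functor $\Sigma$ preserves Segal equivalences, and $\Sigma A_1\vee\cdots\vee\Sigma A_m\to[m](A_1,\ldots,A_m)$ is a Segal equivalence for all presheaves $A_i$.
\item The subcategory $\cat_n$ is reflective in $\ps(\Theta_n)$. If $Y\in\cat_n$, then $Y^Z\in\cat_n$ for every presheaf $Z$.
\end{enumerate}
\end{prop}

The reflection of a Segal object into $\cat_n$ is its \emph{completion}. The map to the completion is a Dwyer--Kan equivalence; this is due to Rezk \cite[\S14]{Rez01} for $n=1$, and Tuominen proves it for $\Theta_n$-spaces. We only need the part of the statement that concerns the top dimension. Write $\partial C_n=\Sigma^n\emptyset$.

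\begin{thm}[{\cite[Theorems 1.2 and 1.3]{Tuo25}}]\label{dk}
Let $n\geq1$ and let $Z\to X$ be the completion of $Z\in\seg_n$. Then the square
\[
\begin{tikzcd}
Z_n\arrow[r]\arrow[d]&X_n\arrow[d]\\
\Map(\partial C_n,Z)\arrow[r]&\Map(\partial C_n,X)
\end{tikzcd}
\]
is a pullback. That is, completion preserves the space of $n$-cells between two parallel $(n-1)$-cells.
\end{thm}

For $k\leq n$, the inclusion $\Theta_k\subseteq\Theta_n$ has a left adjoint $\theta\mapsto\theta_{\leq k}$, which collapses the cells above dimension $k$. Precomposition with it embeds $\ps(\Theta_k)$ in $\ps(\Theta_n)$, and the right adjoint of this embedding is restriction to $\Theta_k$. Both functors preserve Segal objects and complete objects. We therefore regard $\seg_k\subseteq\seg_n$ and $\cat_k\subseteq\cat_n$ as coreflective subcategories; for $k=0$ both consist of the constant presheaves. The coreflection is the \emph{$k$-core}
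\[
(\iota_kX)(\theta)=X(\theta_{\leq k}),\qquad\text{so that}\qquad(\iota_kX)_j=X_{\min(j,k)}.
\]
If $X$ is strict or complete, then $\iota_kX\to X$ is a monomorphism, since it is one on cells. In that case every subpresheaf $X'\subseteq X$ satisfies
\begin{equation}\label{coresub}
\iota_kX'=X'\cap\iota_kX,
\end{equation}
because the maps $\theta\to\theta_{\leq k}$ have sections.

Finally, the inclusion of constant presheaves has a left adjoint, the \emph{realization} $|X|=\colim_{\Theta_n\op}X$. Define a cosimplicial object $\delta^n_\bullet$ of $\Theta_n$ by $\delta^0_p=*$ and $\delta^n_p=[p](\delta^{n-1}_p,\ldots,\delta^{n-1}_p)$. The next lemma is known from \cite{Ber07,CM11}, and we include the short proof.

\begin{lemma}\label{real}
The map $\colim_{[p]\in\Delta\op}X(\delta^n_p)\to|X|$ is an equivalence for every presheaf $X$. In particular, realization preserves finite products.
\end{lemma}

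\begin{proof}
Both sides preserve colimits, so it suffices to show that $\Hom(\delta^n_\bullet,\theta)$ is weakly contractible. This is clear for $n=0$. For $\theta=[m](\theta_1,\ldots,\theta_m)$, it is the diagonal of the bisimplicial set
\[
(p,q)\mapsto\coprod_{\varphi\colon[p]\to[m]}\ \prod_{\varphi(0)<i\leq\varphi(p)}\Hom(\delta^{n-1}_q,\theta_i).
\]
By induction, the projection to the set of maps $\varphi$ is a weak equivalence for each fixed $p$. Hence the diagonal is weakly equivalent to $\Delta[m]$.
\end{proof}

\section{Gaunt colimits}\label{sgaunt}

In this section we show that the gaunt colimits are those that can be computed without completing.

\begin{df}
A diagram $J^{\triangleright}\to\cat_n$ is a \emph{gaunt colimit diagram} if its composite with $\iota_k\colon\cat_n\to\cat_k$ is a colimit diagram for every $0\leq k\leq n$.
\end{df}

\begin{ex}\label{nongaunt}
Let $\mathrm{Ret}$ be the $(\infty,1)$-category generated by arrows $i\colon x\to y$ and $r\colon y\to x$ and a homotopy $ri\simeq\id_x$. It is an ordinary category whose core consists of two points \cite[4.4.5.6]{Lur09}. Glue two copies of $\mathrm{Ret}$ along the free category on $i$ and $r$. The pushout of the cores again consists of two points. In the core of the pushout, however, the two homotopies differ by an element of $\pi_2$. This element is non-zero, as one sees by mapping to $K(\mathbb Z,2)$ so that $i$ and $r$ become identities and the homotopies differ by a generator. Hence this pushout is not gaunt.
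\end{ex}

On Segal objects, by contrast, the cores preserve all colimits. The reason is the following lemma.

\begin{lemma}\label{subspine}
Let $A\subseteq\theta$ be the strict subcategory generated by some of the generators of $\theta\in\Theta_n$. Then $A\cap\Sp(\theta)\to A$ is a Segal equivalence.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\theta=[m](\theta_1,\ldots,\theta_m)$. Both sides split as coproducts indexed by the maximal intervals of objects of $A$. Replacing $\theta$ by the full subcategory on such an interval, we may assume that $A$ contains every object. Then $A=[m](A_1,\ldots,A_m)$, where each $A_i\subseteq\theta_i$ is generated by generators. The map in question is the composite
\[
\bigvee_i\Sigma\bigl(A_i\cap\Sp(\theta_i)\bigr)\to\bigvee_i\Sigma A_i\to[m](A_1,\ldots,A_m),
\]
which is a Segal equivalence by the induction hypothesis and Proposition \ref{rezk}(1).
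\end{proof}

We say that a subcategory $A'$ of a strict $n$-category $A$ is \emph{closed under factors} if a composite of two $k$-cells lies in $A'$ only when both of them do.

\begin{prop}\label{cocont}
The following functors preserve colimits:
\begin{enumerate}
\item the core $\iota_k\colon\seg_n\to\seg_n$, and
\item the functor $-\times_AA'\colon(\seg_n)_{/A}\to\seg_n$, where $A$ is a strict $n$-category and $A'\subseteq A$ is closed under factors.
\end{enumerate}
\end{prop}

\begin{proof}
Take $A=[0]$ in the first case. In both cases the same formula defines a functor $\Phi\colon\ps(\Theta_n)_{/A}\to\ps(\Theta_n)$ that preserves colimits and Segal objects. Since $A$ is Segal, $(\seg_n)_{/A}$ is the localization of $\ps(\Theta_n)_{/A}$ at the maps $\Sp(\theta)\to\theta$ over $A$. It suffices to show that $\Phi$ takes these maps to Segal equivalences, for then $\Phi$ commutes with the reflections.

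In both cases $\Phi(\theta)$ is a strict subcategory of $\theta$ and $\Phi(\Sp(\theta))=\Phi(\theta)\cap\Sp(\theta)$; for the core this is \eqref{coresub}. The subcategory $\iota_k\theta$ is generated by the generators of dimension at most $k$. The subcategory $\theta\times_AA'$ is closed under factors, so it is generated by the generators that it contains. Thus Lemma \ref{subspine} applies.
\end{proof}

\begin{prop}\label{gaunt}
A diagram $J^{\triangleright}\to\cat_n$ is a gaunt colimit diagram if and only if it is a colimit diagram in $\seg_n$.
\end{prop}

\begin{proof}
Suppose that it is a colimit diagram in $\seg_n$. By Proposition \ref{cocont}, its $k$-core is a colimit diagram in $\seg_k$. As it consists of complete objects, it is a colimit diagram in $\cat_k$.

Conversely, let $(X^j\to X)_{j\in J}$ be a gaunt colimit diagram. Let $Z$ be the colimit of the $X^j$ in $\seg_n$ and $u\colon Z\to X$ the induced map. By Proposition \ref{cocont}, $\iota_kZ$ is the colimit of the $\iota_kX^j$ in $\seg_k$, so $\iota_ku$ is a completion in $\seg_k$ for every $k$. We show by induction that $\iota_ku$ is an equivalence. This holds for $k=0$ because $\seg_0=\cat_0$. Suppose that $\iota_{k-1}u$ is an equivalence. Since $\partial C_k$ belongs to $\seg_{k-1}$, the map $\Map(\partial C_k,Z)\to\Map(\partial C_k,X)$ is then an equivalence. By Theorem \ref{dk} in dimension $k$, so is $Z_k\to X_k$, and hence so is $\iota_ku$. The case $k=n$ is the claim.
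\end{proof}

In particular, all coproducts are gaunt. We also obtain a criterion that can be checked on the diagram alone.

\begin{cor}
Let $(X^j)_{j\in J}$ be a diagram in $\cat_n$ whose functors reflect invertibility of cells. Suppose that, in each $X^j$, a composite of two $k$-cells is invertible only when both of them are. Then the colimit of the diagram is gaunt.
\end{cor}

\begin{proof}
Let $Z$ be the colimit in $\seg_n$, and fix $1\leq k\leq n$. Let $A$ be the strict $k$-category with one cell in each dimension below $k$ and with $k$-cells $0$ and $1$, composed by taking the maximum. Sending invertible $k$-cells to $0$ and the others to $1$ defines compatible maps $\iota_kX^j\to A$. They form a cocone, since $A$ is a presheaf of sets. Their fibers over the subcategory $[0]\subseteq A$, which is closed under factors, are the $\iota_{k-1}X^j$. By Proposition \ref{cocont} we obtain a map $\iota_kZ\to A$ with fiber $\iota_{k-1}Z$. Thus $Z_{k-1}\to Z_k$ is the inclusion of the cells over $0$, and these include all invertible cells. So $Z$ is complete, and Proposition \ref{gaunt} applies.
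\end{proof}

\section{Graded objects}\label{sgraded}

We now introduce a class of $(\infty,n)$-categories within which the usual cell attachments are gaunt. Informally, they are obtained by freely adjoining identities to higher categories without identities.

\begin{con}
Let $D$ be the strict $n$-category with $D_k=\{0,1,\ldots,k\}$. The source and the target of $d\in D_k$ are both $\min(d,k-1)$, the identity on $d$ is $d$, and every composition takes the maximum. The axioms follow from the fact that the natural numbers form a distributive lattice. For the same reason, the maximum is a functor $\mu\colon D\times D\to D$, which makes $D$ an idempotent commutative monoid with unit $0$.

For $\theta\in\Theta_n$, let $\top\colon\theta\to D$ be the functor that sends each generator to its dimension. It is an absorbing element of the monoid $D(\theta)$.
\end{con}

For $n=1$, the category $D$ is the walking idempotent. Given a map $Y\to D$, we call the image of a cell of $Y$ its \emph{degree}.

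\begin{df}
A Segal object $Y$ over $D$ is \emph{graded} if, for $1\leq k\leq n$, the map $Y_{k-1}\to Y_k$ is an equivalence onto the space of $k$-cells of degree less than $k$.
\end{df}

\begin{ex}\label{gradedex}
The object $D$ is graded by the identity, and each globe is graded by $\top$. If $Y$ and $Y'$ are graded, then $Y\times Y'$ is graded by the maximum of the two degrees.
\end{ex}

\begin{lemma}\label{gradedcolim}
Graded objects are complete, and they are closed under colimits in $(\seg_n)_{/D}$.
\end{lemma}

\begin{proof}
An invertible $k$-cell is a factor of an identity, so its degree is less than $k$. This proves completeness.

The subcategory $\iota_{k-1}D\subseteq D$ consists of the cells $d$ with $d<k$, so it is closed under factors. For a Segal object $Y$ over $D$, consider the natural map
\[
\iota_{k-1}Y\simeq\iota_{k-1}(Y\times_D\iota_{k-1}D)\to\iota_k(Y\times_D\iota_{k-1}D).
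\]
It is an equivalence on $j$-cells for $j<k$. For $j\geq k$, it is the map from $Y_{k-1}$ to the space of $k$-cells of degree less than $k$. Thus $Y$ is graded if and only if these maps are equivalences for all $k$. Their source and target preserve colimits in $Y$ by Proposition \ref{cocont}.
\end{proof}

\begin{df}
Let $\mathcal K_n$ be the smallest full subcategory of $\cat_n$ that contains the globes and is closed under equivalences, coproducts and gaunt pushouts.
\end{df}

\begin{prop}\label{gradedcell}
The underlying $(\infty,n)$-category of a graded object belongs to $\mathcal K_n$.
\end{prop}

\begin{proof}
Let $\mathcal G\subseteq(\seg_n)_{/D}$ be the full subcategory of graded objects that belong to $\mathcal K_n$. By Lemma \ref{gradedcolim} and Proposition \ref{gaunt}, it is closed under coproducts and pushouts. It is therefore closed under all colimits \cite[4.4.2.6, 4.4.2.7]{Lur09}. It contains the globes, graded by $\top$.

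Let $Y$ be graded. The functors $\Map_{/D}(C_k,-)$ preserve filtered colimits. Apply the small object argument to $\emptyset\to Y$ and the maps $S^{j-1}\otimes C_k\to C_k$ for $j\geq0$ and $0\leq k\leq n$. We obtain a map $Y'\to Y$, with $Y'\in\mathcal G$, that induces equivalences on all the spaces $\Map_{/D}(C_k,-)$. These are the spaces of $k$-cells of degree $k$. Since $Y$ is graded, we have
\[
Y_k\simeq Y_{k-1}\amalg\Map_{/D}(C_k,Y),
\]
where $Y_{-1}=\emptyset$, and likewise for $Y'$. By induction on $k$, the map $Y'\to Y$ is an equivalence.
\end{proof}

\section{Graded resolutions}\label{sres}

In this section we fix $X\in\cat_n$ and build a graded object $X^+$ by forgetting the identities of $X$ and adjoining new ones. For $n=1$ this operation is familiar from the theory of quasi-unital $\infty$-categories \cite{Har15,Hau21}. We recover $X$ from $X^+$ as the quotient by an action of $D$, and then show that a single pushout computes this quotient.

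Recall that the cores $\iota_dX$ are subpresheaves of $X$, since $X$ is complete.

\begin{con}
Call a $k$-cell $(x,d)$ of $X\times D$ \emph{admissible} if $x$ lies in $\iota_dX$. Let $X^+\subseteq X\times D$ be the subpresheaf of those maps $\theta\to X\times D$ that take every cell of $\theta$ to an admissible cell.

Increasing $d$ preserves admissibility, so the action of $D$ on the second factor restricts to an action $a\colon X^+\times D\to X^+$. We write $e\colon X^+\to X$ for the projection.
\end{con}

\begin{lemma}\label{plus}
A map $\theta\to X\times D$ lies in $X^+$ as soon as it takes the generators of $\theta$ to admissible cells. The presheaf $X^+$ is Segal and is graded by its projection to $D$.
\end{lemma}

\begin{proof}
Sources, targets and identities of admissible cells are admissible. Let $(x,d)$ and $(x',d')$ be composable admissible cells, and put $c=\max(d,d')$. Both $x$ and $x'$ lie in the Segal subpresheaf $\iota_cX$. Hence so does the composable pair that they form, and so does its composite. Thus admissible cells are closed under composition, which gives the first claim. Since $X\times D$ is Segal, it follows that $X^+$ is Segal.

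The space of $k$-cells of $X^+$ of degree $d$ is $(\iota_dX)_k=X_d$. Therefore $X^+_k\simeq X_0\amalg\cdots\amalg X_k$, and $X^+_{k-1}\to X^+_k$ is the inclusion of all summands but the last.
\end{proof}

Let $B_\bullet$ be the bar construction of the action $a$, so that $B_q=X^+\times D^q$. It requires no coherence data, being a simplicial subobject of the product of $X$ with the strict bar construction of $D$ acting on itself.

\begin{lemma}\label{bar}
The projections $B_q\to X$ exhibit $X$ as the colimit of $B_\bullet$ in $\ps(\Theta_n)$.
\end{lemma}

\begin{proof}
Fix $\theta$ and $x\in X(\theta)$. Colimits of spaces are stable under pullback, so the fiber of $\colim_qB_q(\theta)\to X(\theta)$ over $x$ is the classifying space of the following category. Its objects are the $w\in D(\theta)$ with $(x,w)\in X^+(\theta)$, and there is a morphism $w\to\mu(w,v)$ for each $v\in D(\theta)$. By Lemma \ref{plus}, $\top$ is an object. Since $\top$ is absorbing, every object maps to it, and any two parallel morphisms become equal after composing with the morphism given by $v=\top$. The category is thus filtered, and its classifying space is contractible.
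\end{proof}

The next lemma says that, for a map to a complete object, being constant along $D$ is a property.

\begin{lemma}\label{mono}
For $Y\in\cat_n$ and any presheaf $Z$, the map $\pr^*\colon\Map(Z,Y)\to\Map(Z\times D,Y)$ is a monomorphism.
\end{lemma}

\begin{proof}
The space $|D|$ is connected because $D$ has one object. By Lemma \ref{real}, $\mu$ makes it an $H$-space whose multiplication restricts to the identity on the diagonal. Every element $g$ of a homotopy group of $|D|$ therefore satisfies $g\cdot g=g$, so $|D|$ is contractible.

The presheaf $W=Y^Z$ is complete by Proposition \ref{rezk}(2). The map in question is the composite
\[
W_0\simeq\Map(|D|,W_0)\simeq\Map(D,\iota_0W)\to\Map(D,W),
\]
which is a monomorphism because $\iota_0W\to W$ is one.
\end{proof}

\begin{thm}\label{square}
For every $X\in\cat_n$, the square
\[
\begin{tikzcd}
X^+\times D\arrow[r,"a"]\arrow[d,"\pr"']&X^+\arrow[d,"e"]\\
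X^+\arrow[r,"e"]&X
\end{tikzcd}
\]
is a gaunt pushout.
\end{thm}

\begin{proof}
We first show that the square is a pushout in $\cat_n$. Fix $Y\in\cat_n$ and consider the cosimplicial space $M^q=\Map(B_q,Y)$. Let $U\subseteq M^0$ be the union of the components of those $f\colon X^+\to Y$ for which $f\circ a\simeq f\circ\pr$.

Consider the pullback $M^0\times_{M^1}M^0$, whose points are pairs $(f,g)$ together with a homotopy $f\circ a\simeq g\circ\pr$. By Lemma \ref{mono}, the projection $(f,g)\mapsto f$ is a monomorphism. Restricting the homotopy along the unit of $D$ gives $f\simeq g$, so the image of this projection is $U$. It therefore suffices to show that $e^*\colon\Map(X,Y)\to M^0$ is an equivalence onto $U$. By Lemma \ref{bar}, this map is the projection $\lim M^\bullet\to M^0$.

Let $\pr_q\colon B_q\to X^+$ be the projection, which is the simplicial operator of the vertex $0\in[q]$. Repeated use of Lemma \ref{mono} shows that $\pr_q^*$ maps $U$ by an equivalence onto a union of components $U^q\subseteq M^q$. For $\alpha\colon[r]\to[q]$, the composite $\pr_r\circ\alpha^*\colon B_q\to X^+$ is given by
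\[
(z,v_1,\ldots,v_q)\mapsto a(z,v_1\cdots v_{\alpha(0)}),
\]
where the product is taken in the monoid $D$. Hence $f\circ\pr_r\circ\alpha^*\simeq f\circ\pr_q$ for $f\in U$, and $U^\bullet$ is a cosimplicial subspace of $M^\bullet$. Each codegeneracy $U^q\to U^0$ is left inverse to the equivalence $\pr_q^*$. So $U^\bullet$ is equivalent to a constant diagram, and $\lim U^\bullet\simeq U$.

Now take a point of $\lim M^\bullet$ with image $f\in M^0$. The two cofaces of $f$ are homotopic, so $f\in U$. The image of the point in $M^q$ is homotopic to $f\circ\pr_q$, so it lies in $U^q$. Thus $\lim M^\bullet=\lim U^\bullet\simeq U$, and the square is a pushout.

It remains to consider the cores. For $1\leq k\leq n$, Lemma \ref{plus} shows that the restriction of the square to $\Theta_k$ is the same square, constructed in dimension $k$ from $\iota_kX$. By what we have just proved, it is a pushout in $\cat_k$. For $k=0$ all four maps are equivalences.
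\end{proof}

We can now prove Theorem \ref{t2}.

\begin{cor}\label{generation}
We have $\mathcal K_n=\cat_n$.
\end{cor}

\begin{proof}
The objects $X^+$ and $X^+\times D$ are graded by Lemma \ref{plus} and Example \ref{gradedex}, so they belong to $\mathcal K_n$ by Proposition \ref{gradedcell}. By Theorem \ref{square}, so does $X$.
\end{proof}

\section{Descent}\label{sdescent}

In this section $\mathcal E$ is an $\infty$-category with small limits. A functor $Y\colon\Theta_n\op\to\mathcal E$ extends to a limit-preserving functor
\[
\overline Y\colon\ps(\Theta_n)\op\to\mathcal E,\qquad\overline Y(X)=\lim_{\theta\to X}Y(\theta).
\]
We call $Y$ \emph{Segal} if $\overline Y$ inverts the spine inclusions. When $\mathcal E$ is the $\infty$-category of spaces, we have $\overline Y=\Map(-,Y)$, and the following theorem becomes Theorem \ref{t1}.

\begin{thm}\label{descent}
The assignment $Y\mapsto\overline Y|_{\cat_n}$ is fully faithful. The following are equivalent for a functor $F\colon\cat_n\op\to\mathcal E$:
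\begin{enumerate}
\item $F\simeq\overline Y|_{\cat_n}$ for a Segal object $Y\colon\Theta_n\op\to\mathcal E$,
\item $F$ takes gaunt colimits to limits, and
\item $F$ takes coproducts to products and gaunt pushouts to pullbacks.
\end{enumerate}
\end{thm}

\begin{proof}
The assignment is right Kan extension along the fully faithful functor $\Theta_n\op\to\cat_n\op$, so it is fully faithful. If $Y$ is Segal, then $\overline Y$ inverts all Segal equivalences and hence takes colimits in $\seg_n$ to limits. Thus (1) implies (2) by Proposition \ref{gaunt}. Since coproducts are gaunt, (2) implies (3).

Assume (3), and let $Y$ be the restriction of $F$ to $\Theta_n\op$. Let $\theta$ be the globular sum \eqref{globsum} with $r\geq1$, and let $\theta'$ be the globular sum obtained by omitting the last globe. We have $\Sp(\theta)=\Sp(\theta')\amalg_{C_{j_r}}C_{i_r}$, so $\theta$ is the pushout $\theta'\amalg_{C_{j_r}}C_{i_r}$ in $\seg_n$. This pushout is gaunt by Proposition \ref{gaunt}. Induction on $r$ now shows that $Y$ is Segal.

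The unit $F\to\overline Y|_{\cat_n}$ is therefore a map between two functors that satisfy (3), and it is an equivalence on the globes. Hence it is an equivalence on $\mathcal K_n$, which is all of $\cat_n$ by Corollary \ref{generation}.
\end{proof}

\begin{rmk}
Suppose that every flagged $(\infty,n)$-category satisfies descent for a given diagram $J^{\triangleright}\to\cat_n$. Then the diagram is a colimit in $\seg_n$ by the Yoneda lemma, and so it is gaunt by Proposition \ref{gaunt}. The gaunt colimits are thus the largest class of diagrams for which Theorem \ref{t1} can hold.
\end{rmk}

\section{Dense subcategories}\label{sdense}

To prove Theorem \ref{t3}, we construct for each $\theta\in\Theta_n$ a finite strict $n$-category $\widetilde\theta$ that cannot be written as a colimit without using $\theta$. For $n=1$ it is a variant of the poset with two incomparable points at each height, whose nerve is a sphere.

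\begin{con}
For $n=0$, let $\widetilde\theta=\{\pm1\}$. For $\theta=[m](\theta_1,\ldots,\theta_m)$, let $\widetilde\theta$ have objects $(i,s)$ with $0\leq i\leq m$ and $s=\pm1$, and let
\[
\Hom\bigl((i,s),(j,t)\bigr)=
\begin{cases}
\widetilde\theta_{i+1}\times\cdots\times\widetilde\theta_j&\text{if }i<j,\\
*&\text{if }(i,s)=(j,t),\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Composition is concatenation. By induction, every invertible cell of $\widetilde\theta$ is an identity, so $\widetilde\theta\in\cat_n$. Forgetting the signs gives a functor $\pi\colon\widetilde\theta\to\theta$.
\end{con}

For a morphism $f=(\varphi,(f_i))\colon\sigma\to\theta$ of $\Theta_n$, define its \emph{support} recursively by
\[
\supp(f)=\operatorname{im}(\varphi)\amalg\coprod_i\supp(f_i)\subseteq G(\theta),
\]
with $\supp(f)=G(\theta)$ when $n=0$. We have $\supp(fg)\subseteq\supp(f)$. Induction on $n$ gives
\begin{equation}\label{signs}
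\widetilde\theta(\sigma)=\bigl\{(f,\varepsilon)\mid f\colon\sigma\to\theta,\ \varepsilon\colon\supp(f)\to\{\pm1\}\bigr\},
\end{equation}
where a morphism $g$ acts by $(f,\varepsilon)\mapsto(fg,\varepsilon|_{\supp(fg)})$.

The morphism $f$ has a section if and only if $\varphi$ is surjective and each $f_i$ has a section. Indeed, necessity follows from \eqref{maps}. For sufficiency, choose sections of $\varphi$ and of the $f_i$, and take the remaining components to be constant. By induction, $f$ has a section if and only if $\supp(f)=G(\theta)$. Let $\partial\theta\subseteq\theta$ be the subpresheaf of morphisms without a section.

\begin{lemma}\label{homology}
The map $|\pi^{-1}(\partial\theta)|\to|\widetilde\theta|$ is not surjective on integral homology.
\end{lemma}

\begin{proof}
Consider the presheaf of abelian groups $Q=\mathbb Z[\theta]/\mathbb Z[\partial\theta]$, so that $Q(\sigma)$ is free on the morphisms $\sigma\to\theta$ of full support. Using \eqref{signs}, define
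\[
\alpha\colon Q\to\mathbb Z[\widetilde\theta],\qquad\alpha(f)=\sum_{\varepsilon\colon G(\theta)\to\{\pm1\}}\Bigl(\prod_{c\in G(\theta)}\varepsilon(c)\Bigr)\,(f,\varepsilon).
\]
This map is natural: if $\supp(fg)$ omits a generator $c$, then the terms of $g^*\alpha(f)$ cancel in pairs that differ only in $\varepsilon(c)$. Define $\beta\colon\mathbb Z[\widetilde\theta]\to Q$ by $\beta(f,\varepsilon)=f$ if $f$ has full support and $\varepsilon$ is constant at $1$, and by $\beta(f,\varepsilon)=0$ otherwise. Then $\beta$ is natural, $\beta\alpha=\id$, and $\beta$ vanishes on $\mathbb Z[\pi^{-1}(\partial\theta)]$.

Evaluate these maps at $\delta^n_\bullet$ and take homology. By Lemma \ref{real}, we obtain a surjection from $H_*|\widetilde\theta|$ onto the homology of the simplicial abelian group $Q(\delta^n_\bullet)$, and this surjection vanishes on the image of $H_*|\pi^{-1}(\partial\theta)|$. It remains to see that its target is non-zero.

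The target is the reduced homology of the pointed simplicial set $K_\theta=(\theta/\partial\theta)(\delta^n_\bullet)$. The above description of the morphisms with a section gives
\[
K_\theta\cong(\Delta[m]/\partial\Delta[m])\wedge K_{\theta_1}\wedge\cdots\wedge K_{\theta_m},
\]
with $K_\theta=S^0$ for $n=0$. By induction, $K_\theta$ is a sphere.
\end{proof}

\begin{prop}\label{retract}
Let $(X^j\to\widetilde\theta)_{j\in J}$ be a colimit diagram in $\cat_n$, where $J$ need not be small. Then one of the composites $X^j\to\widetilde\theta\to\theta$ has a section.
\end{prop}

\begin{proof}
Suppose not. Then no composite $\sigma\to X^j\to\theta$ with $\sigma\in\Theta_n$ has a section, so the cocone factors through the subpresheaf $R=\pi^{-1}(\partial\theta)$. Compose it with the map from $R$ to the constant presheaf $|R|$, which is an object of $\cat_n$. The universal property of the colimit gives a map $\widetilde\theta\to|R|$ whose composite with $|R|\to|\widetilde\theta|$ is the unit $\widetilde\theta\to|\widetilde\theta|$. Thus $|R|\to|\widetilde\theta|$ has a section, contradicting Lemma \ref{homology}.
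\end{proof}

Recall that $\mathcal A\subseteq\cat_n$ is \emph{dense} if every $X$ is the colimit of its canonical diagram $\mathcal A_{/X}\to\cat_n$.

\begin{proof}[Proof of Theorem \ref{t3}]
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{retract}. Assume (3) and fix $X\in\cat_n$. The map
\[
\colim_{A\in\mathcal A_{/X}}\Map(B,A)\to\Map(B,X)
\]
is natural in $B\in\cat_n$, and it is an equivalence for $B\in\mathcal A$ by the Yoneda lemma. It is therefore an equivalence for retracts of such objects, and in particular for $B\in\Theta_n$. So $X$ is the colimit of its canonical diagram already in $\ps(\Theta_n)$, and hence in $\cat_n$.
\end{proof}

A sieve on $X\in\cat_n$ is covering for the \emph{canonical topology} if, for every $X'\to X$, the object $X'$ is the colimit of the pulled back sieve.

\begin{cor}
A sieve on $X\in\cat_n$ is covering for the canonical topology if and only if it contains every map $\theta\to X$ with $\theta\in\Theta_n$. Consequently, $X$ is equivalent to an object of $\Theta_n$ if and only if its only covering sieve is the maximal one.
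\end{cor}

\begin{proof}
Given a covering sieve and a map $\theta\to X$, pull the sieve back to $\widetilde\theta$. Proposition \ref{retract} shows that $\theta\to X$ factors through a member of the sieve, so it belongs to the sieve.

Conversely, let $S$ be a sieve containing $(\Theta_n)_{/X}$, and let $Y\in\cat_n$. The functor $\Map(-,Y)$ on $S\op$ is right Kan extended from $((\Theta_n)_{/X})\op$, so its limit is $\lim_{\theta\to X}Y(\theta)\simeq\Map(X,Y)$. Thus $X$ is the colimit of $S$. As the hypothesis on $S$ is stable under pullback, $S$ is covering.

It follows that $X$ has no proper covering sieve if and only if it is a retract of an object of $\Theta_n$. Finally, idempotents split in $\Theta_n$, because every morphism factors as a split epimorphism followed by a monomorphism \cite{Ber02}.
\end{proof}

\begin{rmk}
Theorems \ref{t1}, \ref{t2} and \ref{t3} also hold for $n=\omega$. Here $\Theta_\omega=\bigcup_k\Theta_k$, a presheaf is Segal or complete if its restriction to every $\Theta_k$ is, and gauntness refers to all finite cores.

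Indeed, each spine inclusion comes from a finite dimension, so the proof of Proposition \ref{cocont} shows that the restrictions $\seg_\omega\to\seg_k$ preserve colimits. They are jointly conservative, so Proposition \ref{gaunt} for $n=\omega$ follows from the finite case. Every $X\in\cat_\omega$ is the sequential colimit of its cores in $\ps(\Theta_\omega)$. The mapping telescope therefore writes $X$ as a gaunt pushout of coproducts of the $\iota_kX$. Since the inclusions $\seg_k\to\seg_\omega$ preserve colimits, Corollary \ref{generation} extends to $n=\omega$, and the proof of Theorem \ref{descent} then applies unchanged. Finally, for $\theta\in\Theta_k$, both presheaves in Lemma \ref{homology} lie in $\ps(\Theta_k)$ by \eqref{coresub}, and their realizations do not depend on the ambient dimension. So the proofs of Proposition \ref{retract} and Theorem \ref{t3} apply as well.
\end{rmk}

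\end{document}
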